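# Log-periodic density of states of a Fibonacci wire beyond the one-dimensional approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional wave equation in a wire whose width follows the Fibonacci sequence, the model used for quasi-periodic polariton cavities. We prove that its integrated density of states starts as a power law times a non-constant log-periodic function. The exponent is strictly below 1/2 for any two distinct widths, with sharp or rounded steps. Exponent and period are fixed by one number, the left-right asymmetry of the ground-state wave. Near the ground-state energy the spectrum is a distorted copy of that of a tight-binding chain, and every labeled gap is open.

---

Near the lower edge of its spectrum, a periodic wire has an integrated density of states (IDOS) that grows as the square root of the energy. Self-similar order can replace this by a law invariant under one dilation only,

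$$N(E_0+\delta)\simeq\delta^{\gamma}\,\mathcal F\!\left(\frac{\ln\delta}{\ln\beta}\right),\qquad \mathcal F(s+1)=\mathcal F(s).\tag{1}$$

Tanese *et al.* [1] observed two periods of such oscillations, along with several labeled gaps, in a polariton wire with a Fibonacci width profile. They modeled the wire by a 2D Dirichlet problem, approximated it by a 1D Schrödinger equation, and solved that equation numerically. The form (1) was inferred from a scaling hypothesis, with $\mathcal F$ left as a model-dependent function.

Much is known in strictly one dimension, where traces of $2\times2$ transfer matrices obey a closed recursion, the trace map [2]. The tight-binding Fibonacci chain has a Cantor spectrum of zero measure [3]. Its band-edge scaling was traced to cycles of this map [4], and oscillating amplitudes are a familiar outcome of discrete renormalization [5]. Hyperbolicity of the map [6,7] led to the proof that all gaps allowed by gap labeling [8] are open [9], later extended to all Sturmian chains [10]. Trace maps also govern operators on the line built from non-overlapping potential pieces [11], and certain graphs [12].

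A wire of finite width lies outside this framework. Each step couples infinitely many transverse modes, and no closed recursion is available. To our knowledge, (1) has not been derived for such a wire. In this Letter we derive it without assuming that the wire is thin or the modulation weak.

Let $S_1=B$, $S_2=A$ and $S_{n+1}=S_nS_{n-1}$. The word $S_n$ has length $F_n$, and $F_{n+1}/F_n\to\sigma=(1+\sqrt5)/2$. A *Fibonacci word* is a finite subword of $S_\infty$. A *Fibonacci sequence* is a two-sided sequence $\omega$ made of such words. Taking the letter length as unit, the wire $\Omega$ is the interior of the set $|y|<w(x)/2$, where

$$w(x)=\sum_n w_{\omega_n}\,b(x-n),\qquad w_A,w_B>0,\quad w_A\ne w_B .\tag{2}$$

For sharp steps, $b$ is the indicator of $[-\frac12,\frac12)$. For rounded steps, $b$ is smooth, even, compactly supported and non-increasing on $[0,\infty)$, with $b(\frac12)>0$. The modes solve

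$$-\nabla^2u=Eu\ \text{ in }\Omega,\qquad u=0\ \text{ on the walls}.\tag{3}$$

The spectrum $\Sigma$, its minimum $E_0$ and the IDOS per letter $N$ are the same for all Fibonacci sequences.

One sequence plays a special role. Let $\omega^*$ have $\omega^*_0\omega^*_1=AB$ and continue as $S_\infty$ when read outward on either side. This wire is mirror symmetric except for its two central letters. We also use the chain

$$(H_\lambda u)_n=-u_{n+1}-u_{n-1}+\lambda\mathbf 1_{\omega_n=A}\,u_n,$$

with spectrum $\Sigma_\lambda$, lowest energy $e_\lambda$ and IDOS $N_\lambda$.

**Theorem.** *The following holds for every profile (2).*

*(i) The wire $\omega^*$ carries a positive solution $\psi$ at $E_0$ such that $\psi(x,y)-\mu\,\psi(1-x,y)$ decays exponentially as $x\to+\infty$, for some $\mu>0$. The number $\mu$ is unique, and $\mu\neq1$. Define $\lambda$, $\beta>1$ and $\gamma$ by*

$$\lambda=|\mu-\mu^{-1}|,\qquad \beta+\beta^{-1}=2+\sqrt{25+4\lambda^2},\qquad \gamma=\frac{2\ln\sigma}{\ln\beta}<\frac12 .\tag{4}$$

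*(ii) There are $\varepsilon,\alpha>0$ and a continuous, positive, non-constant function $\mathcal F$ of period one such that*

$$N(E_0+\delta)=h(\delta)^\gamma\,\mathcal F\!\left(\frac{\ln h(\delta)}{\ln\beta}\right),\qquad 0<\delta\le\varepsilon .\tag{5}$$

*Here $h$ is continuous and strictly increasing, and $h(\delta)=\delta+O(\delta^{1+\alpha})$. In particular, the ratio of the two sides of (1) tends to one.*

*(iii) Up to a shift and a constant factor, $\mathcal F$ depends only on $\lambda$. Moreover, for some $j\in\{0,1\}$, $c>0$ and a continuous strictly increasing $\tilde h(\delta)=c\delta+O(\delta^{1+\alpha})$,*

$$N(E_0+\delta)=\sigma^{j}N_\lambda\big(e_\lambda+\tilde h(\delta)\big),\qquad 0<\delta\le\varepsilon .\tag{6}$$

*(iv) The values of $N$ on the gaps inside $(E_0,E_0+\varepsilon)$ are exactly the numbers $p+q\sigma^{-1}$, with $p,q$ integers, that lie in $(0,N(E_0+\varepsilon))$. The spectrum in this window is a Cantor set of zero measure. Its local Hausdorff dimension at $E_0$ is $\dim_H\Sigma_\lambda$.*

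The expression for $\beta$ in terms of $\lambda$ is the known one for the chain [4]. What is new is that the 2D wire obeys it exactly, with a coupling that can be read off the ground state and never vanishes. A smooth change of energy variable with positive derivative preserves the form of (5). The result therefore also covers the lower polariton branch in the model of [1].

The complete proof is in the Supplemental Material. It has three stages.

First, positivity near $E_0$ forces the transmission through a long stretch of wire to have rank one, up to exponentially small terms. This is Birkhoff's contraction mechanism, also used for random walks on strips [13]. It singles out a two-dimensional space of slowly varying solutions. (A related reduction for long-range operators with small potential appears in [14].) The Floquet discriminants of the periodic approximants then converge to an exact orbit of the trace map.

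Second, we show that the invariant of this orbit at $E_0$ equals $(\mu-\mu^{-1})^2/4$. If $\omega^*$ is folded about its center, one half fits inside the other. The maximum principle then excludes $\mu=1$.

Third, positivity drives the orbit of $E_0$ to a two-cycle. Nearby energies leave this cycle along its unstable manifold, which carries an exactly scale-invariant density of states. Hyperbolicity transfers that density to the wire, gap by gap.

In summary, the log-periodic law reported in [1] is an exact asymptotic property of the underlying 2D wave problem, and the geometry enters its shape through a single parameter. The theorem concerns the scalar model (3) near its lowest energy. We do not estimate the size $\varepsilon$ of the window, nor evaluate $\mu$ for the experimental sample.

---

# Supplemental Material

## I. Notation and standard facts

**Words.** Let $\Pi_n$ be $S_n$ without its last two letters. We use the following standard properties for large $n$ [15].

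* $\Pi_n$ is a palindrome. The words $S_nS_{n-1}$ and $S_{n-1}S_n$ are, in some order, $\Pi_{n+1}AB$ and $\Pi_{n+1}BA$.
* Both $S_n\Pi_{n+1}$ and $S_{n-1}\Pi_{n+1}$ begin with $\Pi_{n+1}$. Hence, in an infinite concatenation of blocks $S_n,S_{n-1}$, every block is followed by $\Pi_{n+1}$.
* $S_n^2\Pi_{n+1}=S_n^3\Pi_{n-1}$ and $\Pi_nAB\,\Pi_n$ are Fibonacci words.
* The set of Fibonacci words is closed under reversal and linearly repetitive.

The $n$th *approximant* is the periodic wire with cell $S_n$, and $N_n$ is its IDOS. Its words of length $F_n$ are Fibonacci words. As usual, locality of the heat kernel and the existence of positive uniform word frequencies give $dN_n\to dN$ vaguely and $\operatorname{supp}dN=\Sigma$. Localizing test functions shows that the lowest energies of the approximants tend to $E_0$.

**Slabs.** Put $\Omega(m,n)=\Omega\cap\{m<x<n\}$. A *solution* in a slab satisfies (3) there and vanishes continuously on the walls. A finite slab of a Fibonacci wire has lowest Dirichlet eigenvalue strictly above $E_0$. The maximum principle therefore holds in it at $E_0$. The problem with prescribed data on its two ends is uniquely solvable, holomorphically in $E$ near $E_0$.

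Let $D_n$ be the cross-section $x=n$, and set

$$\varphi_n(y)=\tfrac12w(n)-|y|,\qquad \|u\|_n=\sup_{D_n}|u|/\varphi_n .$$

The walls are smooth near $D_n$, and only finitely many local shapes occur. For solutions in $\Omega(n-1,n+1)$ with $E$ near $E_0$, elliptic estimates give

$$\|u\|_n\le\sup_{D_n}(|u|+|\nabla u|)\le C\sup_{\Omega(n-1,n+1)}|u|\le C'(\|u\|_{n-1}+\|u\|_{n+1}).\tag{S1}$$

For positive solutions at $E_0$, the interior and boundary Harnack inequalities [16] give

$$u\ge c_0\|u\|_n\,\varphi_n\ \text{ on }D_n,\qquad c_0\le\|u\|_{n+1}/\|u\|_n\le c_0^{-1},\tag{S2}$$

provided $u$ is defined one unit beyond the sections involved. One may apply the harmonic versions of these inequalities to $u(x,y)e^{\sqrt{E_0}\,t}$.

For two solutions at the same energy, the flux $W(u,v)=\int_{D_n}(u\,\partial_xv-v\,\partial_xu)\,dy$ is independent of $n$.

## II. Exact reduction to 2×2 transfer matrices

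Given $L$, solve (3) in $\Omega(n-L,n+L)$ with data $f$ on $D_{n\pm L}$ and zero on the other end. Let $P_n^\pm f$ be the restriction of this solution to $D_n$. Let $g_n^\pm$ be the solution for $f=\varphi_{n\pm L}$ and $E=E_0$. At $E_0$, positivity gives $\|P_n^\pm\|=\|g_n^\pm\|_n$.

Normalizing $g_0^+$ and letting $L\to\infty$ along a subsequence produces a positive solution at $E_0$ on any Fibonacci wire.

**Lemma 1.** *On a Fibonacci wire, positive solutions at $E_0$ in $\Omega(m-1,n+1)$ satisfy $\|u\|_n/\|u\|_m=e^{o(n-m)}$, uniformly.*

*Proof.* Let $\tau(m,n)$ be the infimum of this ratio over such solutions. Then $\tau(m,n)\ge\tau(m,k)\tau(k,n)$. Recode each letter together with a fixed number of its neighbors, so that $-\ln\tau$ becomes a subadditive function of words. On a linearly repetitive subshift, such a function divided by the word length converges as the length tends to infinity [17]. Thus $\tau(m,n)=e^{-a(n-m)+o(n-m)}$, with $a$ finite by (S2).

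By (S2) and the maximum principle, every positive solution $u$ in $\Omega(n-L-1,n+L)$ dominates $c_0\|u\|_{n-L}\,g_n^-$. Hence

$$\tau(n,n+L-1)\,\|g_n^-\|_n\le\|g_n^-\|_{n+L-1}\le c_0^{-1}\tau(n-L,n+L-1).$$

So $\|P_n^-\|\le e^{-aL+o(L)}$, and by reversal the same holds for $P_n^+$.

Suppose $a>0$. For some fixed $L$, we then have $\|P_n^+\|+\|P_n^-\|<\frac12$ for all $n$ and all $E$ near $E_0$. High approximants would have no nonzero bounded solution at these energies. This contradicts the convergence of their lowest energies to $E_0$. Thus $a\le0$, which is the lower bound. Reversal gives the upper bound. ∎

Call a sequence *admissible* if its words of length $3L$ are Fibonacci words.

**Proposition 2.** *There is $\kappa>0$ with the following property. For each $\eta\in(0,\kappa)$ there are $L$, $C$, a complex disc $\mathcal E$ centered at $E_0$, and linear maps $u\mapsto\ell_nu\in\mathbb C^2$ determined by the slab $\Omega(n-L,n+L)$, such that for $E\in\mathcal E$ and every admissible sequence:*

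*(a) The solutions with $\|u\|_n=O(e^{\kappa|n|})$ form a two-dimensional space $\mathcal S$. On it, $W$ is non-degenerate and each $\ell_n$ is an isomorphism, with $\|u\|_n\le Ce^{\eta|n-m|}|\ell_mu|$. The matrices $M(n,m)=\ell_n\ell_m^{-1}$ are holomorphic in $E$, real for real $E$, and bounded by $Ce^{\eta|n-m|}$.*

*(b) Let $v$ be a solution in $\Omega(n-r,n+r)$ with $r\ge2L$, and let $u\in\mathcal S$ have $\ell_nu=\ell_nv$. Then $\|u-v\|_k\le Ce^{-2\kappa r}\sup|v|$ for $|k-n|\le L+1$.*

*(c) If two admissible sequences agree on $[m-r,n+r]$, their matrices $M(n,m)$ differ by at most $C(n-m)e^{\eta(n-m)-\kappa r}$.*

*Proof. Step 1: size and flux of $g_n^\pm$.* Comparison with a slab of length two gives $\|g_n^+\|_{n+L-1}\ge c$. Also $g_n^+\le\psi/(c_0\|\psi\|_{n+L})$, where $\psi$ is a positive solution on a Fibonacci wire containing the slab. The same holds for $g_n^-$, so Lemma 1 gives

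$$\|g_n^\pm\|_k=e^{o(L)},\qquad |k-n|<L .$$

Evaluate the flux on the end $D_{n+L}$, where $g_n^+=\varphi_{n+L}$, $g_n^-=0$ and $\partial_xg_n^-\le0$. Harnack's inequality and Hopf's lemma on the middle half of this end give

$$|W(g_n^+,g_n^-)|\ge c\,\|g_n^-\|_{n+L-1}=e^{o(L)} .\tag{S3}$$

*Step 2: rank one.* At $E_0$, let $u$ have real data $f$ on $D_{n+L}$ and vanish on $D_{n-L}$. Write $g=g_n^+$. Let $m_k$ and $m_k+o_k$ be the infimum and supremum of $u/g$ on $D_k$.

The solutions $u-m_kg$ and $(m_k+o_k)g-u$ are non-negative to the left of $D_k$, and their sum is $o_kg$. By (S2), one of them is at least $c_0o_kg/2$ on $D_{k-1}$. Hence $o_{k-1}\le(1-c_0/2)\,o_k$.

Define $\kappa$ by $e^{-5\kappa}=1-c_0/2$, and put $\ell_n^+f=(u/g)(n,0)$. Then

$$|u-(\ell_n^+f)\,g|\le Ce^{-5\kappa L}\|f\|_{n+L}\;g\quad\text{in }\Omega(n-1,n+1).$$

The number $\ell_n^+f$ lies between the infimum and supremum of $f/\varphi_{n+L}$.

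Define $\ell_n^-$ symmetrically, extend both to complex data, and set $\ell_nu=(\ell_n^+u|_{D_{n+L}},\,\ell_n^-u|_{D_{n-L}})$. Let $L$ be large. By (S1) and Step 1, a solution with $\ell_nu=(s,t)$ has a remainder $u^\flat=u-sg_n^+-tg_n^-$ satisfying

$$\sup_{D_n}(|u^\flat|+|\nabla u^\flat|)\le e^{-4\kappa L}\big(\|u\|_{n-L}+\|u\|_{n+L}\big).\tag{S4}$$

At $E_0$ this holds with room to spare. By continuity it holds on a disc $\mathcal E$ depending on $L$, with the same $g_n^\pm$ and $\ell_n$.

*Step 3: the rank-one recursion.* Use the sections $D_{m+jL}$ and index them by $j$. By uniqueness on overlapping slabs, a sequence $U=(U_j)$ comes from a global solution exactly when $U_j=P_j^+U_{j+1}+P_j^-U_{j-1}$. Write this equation as $\mathcal LU=\mathcal RU$, where

$$(\mathcal LU)_j=U_j-s_jg_j^+-t_jg_j^-,\qquad s_j=\ell_j^+U_{j+1},\quad t_j=\ell_j^-U_{j-1},$$

and $\mathcal R$ is bounded by (S4). The equation $\mathcal LU=f$ is equivalent to $U_j=s_jg_j^++t_jg_j^-+f_j$ together with

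$$t_{j+1}=\ell_{j+1}^-\big(s_jg_j^++t_jg_j^-+f_j\big),\qquad s_j=\ell_j^+\big(s_{j+1}g_{j+1}^++t_{j+1}g_{j+1}^-+f_{j+1}\big).$$

By (S2) and Step 1, the four coefficients $\ell g$ are positive and of size $e^{o(L)}$. These relations can therefore be solved both forward and backward. Given $f$ and $(s_0,t_0)$, there is a unique $U$, and

$$\|U_j\|\le\Theta^{|j|+1}|(s_0,t_0)|+\sum_i\Theta^{|j-i|+1}\|f_i\|,\qquad 1\le\Theta=e^{o(L)},$$

where $i$ runs from $0$ to $j$.

*Step 4: restoring $\mathcal R$.* Choose $L$ so that $2\Theta\le e^{\eta L}$ and $8\Theta\le e^{2\kappa L}$. Use the norm $\sup_j\vartheta^{-|j|}\|U_j\|$, with any $\vartheta\in[2\Theta,e^{2\kappa L}]$. The solution operator of Step 3 has norm at most $2\Theta$, while $\|\mathcal R\|\le2e^{-2\kappa L}$. Their product is at most $\frac12$.

So $(\mathcal L-\mathcal R)U=f$ has a unique solution with given $(s_0,t_0)$. It is holomorphic in $E$, and

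$$\|U\|\le4\Theta\big(|(s_0,t_0)|+\|f\|\big).\tag{S5}$$

For $f=0$, uniqueness makes the solution independent of $\vartheta$. Values between grid sections are controlled by the grid values. This proves (a), apart from the claim on $W$.

For that claim, take the two solutions with $\ell_nu=(1,0)$ and $(0,1)$. By (S4) and (S5) with $\vartheta=2\Theta$, their flux differs from $W(g_n^+,g_n^-)$ by at most $e^{-4\kappa L+o(L)}$. By (S3) it is nonzero for large $L$.

For (b), center the grid at $n$. Keep the grid values of $v$ within distance $r-1$, and set the others to zero. The resulting sequence solves $(\mathcal L-\mathcal R)V=f$, with $f$ supported next to the two cuts. Apply (S5) to $V-U$ with $\vartheta=e^{2\kappa L}$.

Finally, apply (b) to an element of $\mathcal S$ for the other sequence. This shows that the one-step matrices differ by at most $Ce^{-(2\kappa-\eta)r}$. A telescoping sum gives (c). ∎

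From now on $\eta=\kappa/100$, unless stated otherwise.

## III. The trace map of the wire and its density of states

For large $n$, let $\Delta_n(E)$ be half the trace of $M(m+F_n,m)$ on the $n$th approximant. This matrix represents translation by one period on $\mathcal S$. Translation preserves $W$, so the determinant is one.

Bloch waves belong to $\mathcal S$. Therefore $E\in\mathcal E$ is a Floquet eigenvalue with phase $k$ exactly when $\Delta_n(E)=\cos k$. The eigenvalue is simple for $0<k<\pi$.

The trace map and its invariant are

$$T(X,Y,Z)=(2XY-Z,\,X,\,Y),\qquad I=X^2+Y^2+Z^2-2XYZ-1 .$$

**Lemma 3.** *There is a holomorphic map $\Gamma:\mathcal E\to\mathbb C^3$, real for real $E$, whose orbit $T^n\Gamma=(\xi_{n+1},\xi_n,\xi_{n-1})$ satisfies $|\xi_n-\Delta_n|\le Ce^{-\kappa F_n/3}$ on $\mathcal E$ for large $n$.*

*Proof.* Put $r=\lfloor|\Pi_{n+1}|/2\rfloor-1$, which exceeds $3F_n/4$ for large $n$. In a concatenation of blocks $S_n,S_{n-1}$, mark the site $r$ letters after the start of each block.

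Each block is followed by $\Pi_{n+1}$. Its type therefore determines all letters from $r$ before its mark to $r$ after the next mark. Let $\mathbf A,\mathbf B\in SL(2,\mathbb C)$ be the mark-to-mark matrices of the approximants with cells $S_n$ and $S_{n-1}$. By (c), in any admissible concatenation,

$$\text{each mark-to-mark matrix is }\mathbf A\text{ or }\mathbf B\text{ up to }O(F_ne^{\eta F_n-\kappa r}).\tag{S6}$$

Apply this to the cells $S_{n+1}=S_nS_{n-1}$ and $S_{n+2}=S_nS_{n-1}S_n$, and use $\operatorname{tr}\mathbf A^2\mathbf B=\operatorname{tr}\mathbf A\operatorname{tr}\mathbf{AB}-\operatorname{tr}\mathbf B$. For $v_n=(\Delta_{n+1},\Delta_n,\Delta_{n-1})$ we get

$$|v_{n+1}-Tv_n|\le Ce^{-\kappa F_n/2},\qquad |v_n|\le Ce^{2\eta F_n}.$$

The map $T^{-1}$ is quadratic. For large $k$, its Lipschitz constant on the ball of radius 2 about $v_{k+1}$ is at most $e^{5\eta F_k}$. Since $\sum_{k\le m}F_k\le3F_m$, induction on $m$ gives, for $m\ge n\ge n_0$,

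$$|T^{n-m-1}v_{m+1}-T^{n-m}v_m|\le Ce^{-\kappa F_m/2+15\eta F_m}\le e^{-\kappa F_m/3}.$$

At each stage, the earlier bounds keep the points inside the balls. So $T^{n-m}v_m$ converges uniformly as $m\to\infty$. The limits form an orbit of $T$ with the stated accuracy. ∎

We need the escape rate of $T$ [3,7], and recall its properties with a short proof. Let $K^+\subset\mathbb C^3$ be the set of points with bounded forward orbit. For $T^nq=(\xi_{n+1},\xi_n,\xi_{n-1})$, put

$$G(q)=\lim_n F_n^{-1}\ln^+|\xi_n|,\qquad\text{so that}\quad G\circ T=\sigma G .$$

The open region $|X|>1$, $|Y|>1$, $|XY|>|Z|$ is forward invariant. In it, $|XY|<|2XY-Z|<3|XY|$. For orbits that enter it, the limit is therefore locally uniform, positive and pluriharmonic.

Suppose an orbit never enters this region. If two consecutive terms exceed one in modulus, the preceding term is larger than both, and so on back to $q$. Any other large term lies between two terms of modulus at most one, so it is bounded in terms of $I(q)$. Such orbits are thus bounded, uniformly for $q$ in a bounded set.

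The recursion also gives $G(q)\le C\ln(3+|q|)$. Together with $G=\sigma^{-n}G\circ T^n$, this gives continuity at points of $K^+$. Hence $G$ is continuous, vanishes exactly on $K^+$, and is pluriharmonic elsewhere.

**Lemma 4.** *In $\mathcal E$, with $\nabla^2$ the Laplacian of the energy plane,*

$$dN=\tfrac1{2\pi}\nabla^2(G\circ\Gamma),\qquad \Sigma\cap\mathcal E=\Gamma^{-1}(K^+).\tag{S7}$$

*Proof.* For all but countably many $k$, the zeros of $\Delta_n-\cos k$ are simple. By Floquet theory, $2\pi\,dN_n$ is then the Laplacian of

$$\frac1{\pi F_n}\int_0^\pi\ln|2\Delta_n-2\cos k|\,dk=\frac{\ln^+|\Delta_n|+O(1)}{F_n}.$$

By Lemma 3, these functions converge boundedly to $G\circ\Gamma$. This proves the first identity.

The function $G\circ\Gamma$ is harmonic wherever it is positive, so it vanishes on $\Sigma=\operatorname{supp}dN$. On the connected set $\mathcal E\setminus\Sigma$ it is harmonic and non-negative. It is not identically zero, because $E_0\in\Sigma$. Hence it is positive there. ∎

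## IV. The invariant does not vanish

In this section $E=E_0$. Let $R$ be the reflection $x\mapsto1-x$. Unprimed objects refer to $\omega^*$. Primed objects refer to its mirror image, which differs from it only at sites 0 and 1.

We match solutions of the two wires at infinity, in the manner of the holonomies of linear cocycles [18]:

$$V_\pm=\lim_{n\to\pm\infty}(\ell_n')^{-1}\ell_n:\ \mathcal S\to\mathcal S' .$$

By (a) and (c), successive terms differ by $O(e^{-(\kappa-2\eta)|n|})$, so the limits exist. For large $n$,

$$\ell_n'V_+u-\ell_nu=\sum_{k\ge n}M'(n,k+1)\big[M(k+1,k)-M'(k+1,k)\big]\ell_ku=O(e^{-(\kappa-\eta)n}).$$

With (b), this gives $\|V_+u-u\|_n=O(e^{-\kappa n/2})$ as $n\to+\infty$. By (a), this property characterizes $V_+u$. The same holds for $V_-$ at $-\infty$. It follows that $V_+$ preserves the flux and that $V_-=RV_+^{-1}R$.

Define the real map $Q=RV_+$ on $\mathcal S$. Since $R$ reverses the flux, $\det Q=-1$. Its eigenvalues are therefore $\mu>0$ and $-1/\mu$. Also $V_-^{-1}V_+=Q^2$, so

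$$\mu^2+\mu^{-2}=\lim_{m\to-\infty,\ m'\to+\infty}\operatorname{tr}\big[M'(m',m)^{-1}M(m',m)\big].$$

The central words of the two wires are, in some order, $S_nS_{n-1}\Pi_{n+1}$ and $S_{n-1}S_n\Pi_{n+1}$. Take for $m$ the mark of the first block, and let $m'=m+F_{n+1}$. Estimate (S6) applies to both blocks. Fricke's identity then shows that the trace equals

$$\operatorname{tr}[(\mathbf{AB})^{-1}\mathbf{BA}]+o(1)=4I(v_n)+2+o(1).$$

By Lemma 3,

$$I(\Gamma(E_0))=\tfrac14(\mu-\mu^{-1})^2=\tfrac14\lambda^2 .\tag{S8}$$

Next we find a positive eigenvector. Let $\psi_0$ be any positive solution. It lies in $\mathcal S$ by Lemma 1. By the Cayley–Hamilton theorem,

$$\psi:=Q\psi_0+\mu^{-1}\psi_0=Q^{-1}\psi_0+\mu\psi_0\qquad\text{satisfies}\qquad Q\psi=\mu\psi .$$

Up to exponentially small errors, $Q\psi_0$ equals $R\psi_0$ far to the left, and $Q^{-1}\psi_0$ equals $R\psi_0$ far to the right. By Lemma 1 and (S2), $\psi$ is positive on all distant sections. The maximum principle makes it positive everywhere.

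The relation $Q\psi=\mu\psi$ says that $\psi-\mu R\psi$ decays exponentially at $+\infty$. Conversely, suppose a positive solution $\tilde\psi$ has this property with a constant $\tilde\mu>0$. Then $Q\tilde\psi-\tilde\mu\tilde\psi\in\mathcal S$ decays exponentially at $-\infty$. Since (a) holds at $E_0$ for every small $\eta$, it is zero. Thus $\tilde\mu=\mu$.

Suppose now that $\mu=1$. Assume $w_A>w_B$, the other case being its mirror image. For $x>\frac12$,

$$w(1-x)-w(x)=(w_A-w_B)\,[\,b(x-1)-b(x)\,]\ge0$$

away from the jumps, with strict inequality on some interval. So $v=R\psi-\psi$ is defined on the right half-wire and solves the wave equation there. It vanishes on $x=\frac12$. On the walls it is non-negative, and it is positive on part of them.

Since $v$ decays exponentially, Lemma 1 and (S2) show that for any $\epsilon>0$ we have $v+\epsilon\psi\ge0$ on distant sections. The maximum principle gives $v\ge0$, and hence $v>0$. For large $x$, the function $v$ vanishes on the walls. It is then an exponentially decaying positive solution, which contradicts Lemma 1.

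This proves part (i), and shows that $\lambda>0$.

## V. The two-cycle and the scaling limit

**The orbit of $E_0$.** By (S7) this orbit is bounded. We claim that

$$\liminf_n\xi_n(E_0)\ge\tfrac12 .\tag{S9}$$

Take an occurrence of $S_n^3\Pi_{n-1}$. In it choose sites $m_i=m_0+iF_n$, $i=0,\dots,3$, at distance at least $0.3F_n$ from its ends. Let $a_i>0$ be the first component of $\ell_{m_i}\psi$. By (S2) and Lemma 1, the numbers $a_i$ and $|\ell_{m_i}\psi|$ all agree up to factors $e^{o(F_n)}$.

By (c), the three matrices $M(m_{i+1},m_i)$ are exponentially close to a single period matrix of the $n$th approximant. The Cayley–Hamilton theorem gives

$$a_0+a_2=\big(2\Delta_n+o(1)\big)a_1,\qquad a_1+a_3=\big(2\Delta_n+o(1)\big)a_2 .$$

Adding these yields $2\Delta_n\ge1-o(1)$, which proves (S9).

Along any orbit of $T$, the differences $d_n=\xi_{n+1}-\xi_{n-1}$ obey

$$d_{n+1}+d_{n-1}=(2\xi_n+1)\,d_n .\tag{S10}$$

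Consider the two-sided orbit of an accumulation point of $T^n\Gamma(E_0)$. It is bounded, and all its terms are at least $\frac12$. By (S10), $|d_n|$ is convex and bounded on $\mathbb Z$, hence constant. A nonzero constant would force $\xi_n\equiv\frac12$, and then $d_n=0$. So $d_n\equiv0$.

This orbit therefore alternates between two values $\xi_\pm$, with $\xi_++\xi_-=2\xi_+\xi_-$. Their product $s$ satisfies $I=4s^2-3s-1$, so (S8) gives

$$s=\tfrac18\big(3+\sqrt{25+4\lambda^2}\big)>1,\qquad \xi_+>1>\xi_->\tfrac12 .$$

The cycle is unique. With $f=T^2$, the points $q_j=f^j\Gamma(E_0)$ converge to one of its two points, which we call $p$.

The differentials of $d_0$ and $d_1$ are independent at $p$. By (S10), $Df(p)$ acts on them through a matrix of determinant one and trace

$$(2\xi_++1)(2\xi_-+1)-2=8s-1 .$$

Since $\det Df=1$, the eigenvalues of $Df(p)$ are $\beta,1,\beta^{-1}$, with $\beta$ as in (4). Because $8s-1>7=\sigma^4+\sigma^{-4}$, we get $\gamma<\frac12$. The point $p$ is a saddle on the smooth surface $I=\lambda^2/4$, so $q_j\to p$ exponentially.

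**Transversality.** For large $n$ of one parity, $\Delta_n(E_0)=\cos k_n\to\xi_-$. Then $E_0$ is a simple eigenvalue of $(-i\partial_x+k_n/F_n)^2-\partial_y^2$ on the period cell. The Hellmann–Feynman formula gives $|dE/dk|\le2\sqrt{E_0}/F_n$. Hence

$$|\Delta_n'(E_0)|\ge\frac{F_n\sin k_n}{2\sqrt{E_0}}\to\infty .$$

By Lemma 3 and Cauchy's estimate, the vectors $\dot q_j=(f^j\Gamma)'(E_0)$ are unbounded.

These vectors satisfy $\dot q_{j+1}=Df(q_j)\dot q_j$, an exponentially small perturbation of a constant recursion. By the discrete Levinson theorem [19], such a recursion has a basis of solutions asymptotic to the three eigensolutions of $Df(p)$. Only one of them is unbounded. Hence $\beta^{-j}\dot q_j$ converges to a nonzero real eigenvector $e$ with eigenvalue $\beta$. The recursion shows that this convergence is exponential.

**Rescaling.** Let $\Phi:\mathbb C\to\mathbb C^3$ be the Poincaré parametrization of the unstable manifold of $p$. It is the unique entire map with

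$$f\Phi(z)=\Phi(\beta z),\qquad\Phi(0)=p,\qquad\Phi'(0)=e .$$

It is an injective immersion and is real on $\mathbb R$. We claim that, for some $\varrho<1$,

$$\Psi_n(z):=f^n\Gamma(E_0+\beta^{-n}z)=\Phi(z)+O(\varrho^n)\quad\text{on compact sets}.\tag{S11}$$

Choose a norm with $\|Df(p)\|=\beta$, so that $\|Df(q)\|\le\beta(1+C|q-p|)$ near $p$. Along the orbits considered here, the distances to $p$ are bounded by two geometric sequences. The correction factors therefore have a bounded product.

Induction then gives $|\Psi_n(z)-q_n|\le C|z|$ on a small disc independent of $n$. On that disc, for $j\le n$ and some $\varrho_1<1$,

$$|\Psi_n(z)-\Phi(z)|\le C\beta^{n-j}\big|(\Psi_j-\Phi)(\beta^{j-n}z)\big|\le C'\beta^{n-j}\big(\varrho_1^{\,j}+\beta^{2(j-n)}\big).$$

The last step is Taylor's formula, since $\Psi_j(0)\to p$ and $\Psi_j'(0)\to e$ exponentially. Taking $n-j$ to be a small fixed fraction of $n$ proves (S11) on the disc. The relation $\Psi_{n+1}(\beta z)=f\Psi_n(z)$ extends it to every compact set.

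**The limiting measure.** We use the following published result [6,7]. *For $\lambda>0$, the points of the complex surface $I=\lambda^2/4$ with bounded two-sided orbit form a compact set $\Lambda\subset\mathbb R^3$, which is a hyperbolic Cantor set.* That the complex bounded orbits are real is shown in Sec. 5 of [7].

Put $\nu=\frac1{2\pi}\nabla^2(G\circ\Phi)$. By (S7), the corresponding measure $\nu_n$ for $\Psi_n$ is carried by $[0,\infty)$, with

$$\nu_n([0,t])=\sigma^{2n}N(E_0+\beta^{-n}t).\tag{S12}$$

By (S11), $\nu_n\to\nu$, so $\nu$ is also carried by $[0,\infty)$. These measures have no atoms, because their potentials are continuous.

If $\nu$ were zero, $G\circ\Phi$ would be harmonic, non-negative and zero at the origin. It would then vanish identically, giving $\Phi(\mathbb C)\subset\Lambda$. This contradicts Liouville's theorem. So $\nu\ne0$, and the argument of Lemma 4 gives

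$$K:=\operatorname{supp}\nu=\Phi^{-1}(K^+)=\Phi^{-1}(\Lambda).$$

In particular, $K$ has no isolated point and contains no interval.

Let $\mathcal N(t)=\nu([0,t])$. From $G\circ\Phi(\beta z)=\sigma^2\,G\circ\Phi(z)$ we get $\mathcal N(\beta t)=\sigma^2\mathcal N(t)$. Thus

$$\mathcal N(t)=t^\gamma\,\mathcal F(\ln t/\ln\beta),\tag{S13}$$

with $\mathcal F$ continuous, positive and of period one. It is not constant, since $\mathcal N$ is constant on the gaps of $K$.

## VI. From the scaling limit back to the wire

Fix $z_0>0$ outside $K$, and let $U$ be the disc $|z|\le z_0$. Below, $\|\cdot\|$ is the supremum norm on the disc of twice that radius.

**Lemma 5.** *There is $\epsilon_0>0$ such that, for every holomorphic $\Psi$ with $\|\Psi-\Phi\|<\epsilon_0$, there is a bijection*

$$\chi_\Psi:K\cap U\to\Psi^{-1}(K^+)\cap U,\qquad|\chi_\Psi(t)-t|\le C\|\Psi-\Phi\| .$$

*The value $\chi_\Psi(t)$ is holomorphic in $\Psi$, and it is real when $\Psi$ is real on the real axis.*

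*Proof.* Near each point of $\Lambda$, use $I$ as one of three coordinates, in holomorphic charts of uniform size. For $t\in K\cap U$, we look for $z$ near $t$ such that $f^j\Psi(z)$ stays near $f^j\Phi(t)$ for all $j\ge0$.

The value of $I$ along this orbit is $I(\Psi(z))$. The unknowns are thus $z$ and a bounded sequence $e_j\in\mathbb C^2$ of deviations in the other two coordinates. Since $I\circ\Phi$ is constant, the linearization of the orbit equations at $\Psi=\Phi$ is

$$(\delta z,(e_j))\mapsto\big(e_0-\Phi'(t)\,\delta z,\ (e_{j+1}-Df\,e_j)_{j\ge0}\big).$$

This operator has a bounded inverse, uniformly in $t$. Indeed, by hyperbolicity the stable components are solved forward from $j=0$, and the unstable components backward from infinity. Then $\delta z$ is fixed, because $\Phi'(t)$ spans the unstable direction.

The implicit function theorem gives a solution $z=\chi_\Psi(t)$, unique in a neighborhood of fixed size. It also gives the stated bound and holomorphy. Uniqueness gives reality. If $\chi_\Psi(t)=\chi_\Psi(t')$, the orbits of $\Phi(t)$ and $\Phi(t')$ stay close. Uniqueness for $\Psi=\Phi$ then gives $t=t'$.

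For surjectivity, let $z\in U$ and $\Psi(z)\in K^+$. Such forward orbits are uniformly bounded. As $\epsilon_0\to0$, the point $z$ approaches $K$, because $K^+$ is closed. The whole forward orbit also approaches $\Lambda$ uniformly. To see this, note that a limit point at bounded times lies in $\Phi(K)$, while a limit point at diverging times has a bounded two-sided orbit on $I=\lambda^2/4$.

The orbit is thus close to a pseudo-orbit in $\Lambda$ starting at $\Phi(t_0)$, with $t_0\in K$ near $z$. Prepend the past of $\Phi(t_0)$ and apply the shadowing lemma. The shadowing point lies in $\Lambda$ and on the local unstable manifold of $\Phi(t_0)$. It therefore equals $\Phi(t)$ for some $t\in K$ near $t_0$. Since $K$ avoids $\partial U$, we have $t\in U$. Uniqueness gives $z=\chi_\Psi(t)$. ∎

**Proof of (ii).** For large $n$, apply Lemma 5 to

$$\Psi^\zeta=\Phi+\zeta(\Psi_n-\Phi),\qquad|\zeta|<R_n,$$

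where $R_n\to\infty$ by (S11). This defines a holomorphic motion of $K\cap U$. By the extension theorem for holomorphic motions [20], it is jointly continuous. Moreover, $\chi_n:=\chi_{\Psi_n}$ extends to a quasiconformal map with dilatation at most $(R_n+1)/(R_n-1)$. Hence $\chi_n$ and its inverse are Hölder continuous, with exponents tending to one. For $0\le\zeta\le1$ the motion stays on the real axis, so it preserves order.

The motion also preserves mass. Follow a point $s_\zeta$ in a moving gap, and take the circle with diameter $[-z_0,s_\zeta]$. Its images under $\Psi^\zeta$ form a continuous family of loops in $\mathbb C^3\setminus K^+$. The mass of $\nabla^2(G\circ\Psi^\zeta)$ inside the circle is the integral of the conjugate differential $d^cG$ along the loop. This form is closed, since $G$ is pluriharmonic there. So the mass does not depend on $\zeta$.

Gap ends are dense in $K$. Therefore $\nu_n([0,\chi_n(t)])=\mathcal N(t)$ on all of $K\cap U$. By (S7) and (S12), the map $H_n(t)=\beta^{-n}\chi_n(\beta^nt)$ is an increasing homeomorphism between the parts of $K$ and of $\Sigma-E_0$ in $[0,\beta^{-n}z_0]$. It satisfies

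$$N(E_0+H_n(t))=\mathcal N(t),\qquad|H_n(t)-t|\le C\beta^{-n}\varrho^n .$$

The first identity determines $H_n(t)$ when $t$ is not a gap end. By continuity, all the $H_n$ are restrictions of one map $H$. Choosing $n$ with $\beta^{-n-1}z_0<t\le\beta^{-n}z_0$ gives $H(t)=t+O(t^{1+\alpha})$, where $\beta^{-\alpha}=\varrho$.

Extend $H$ affinely across the gaps. The identity persists, because both sides are constant on gaps. The estimate persists, because $\beta K=K$ bounds the ratio of the two ends of any gap by $\beta$. With $h=H^{-1}$, formula (S13) becomes (5).

**Proof of (iii).** The discriminants of the chain $H_\lambda$ form an exact orbit of $T$ with $I=\lambda^2/4$ [2,3]. The chain has a positive solution at $e_\lambda$, and its group velocity is at most 2. Lemma 4, Section V and the proof of (ii) therefore apply to it, with exact transfer matrices. They give a map $\Phi_\lambda$, a function $\mathcal N_\lambda$ and a homeomorphism $h_\lambda$ with

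$$N_\lambda(e_\lambda+\delta)=\mathcal N_\lambda(h_\lambda(\delta)).$$

The wire and the chain lead to the same two-cycle. By uniqueness of the Poincaré parametrization, $\Phi(z)=T^j\Phi_\lambda(cz)$ for some $j\in\{0,1\}$ and real $c\ne0$. Both measures are carried by $[0,\infty)$, so $c>0$. Hence

$$\mathcal N(t)=\sigma^j\mathcal N_\lambda(ct).$$

This proves the claim on $\mathcal F$. It also gives (6) with $\tilde h=h_\lambda^{-1}(c\,h)$, after reducing $\varepsilon$ and $\alpha$ if necessary.

**Proof of (iv).** We use two results of [9], valid for every $\lambda>0$. The values of $N_\lambda$ on the bounded gaps are exactly $(\mathbb Z+\sigma^{-1}\mathbb Z)\cap(0,1)$. The part of $\Sigma_\lambda$ in any neighborhood of one of its points has Hausdorff dimension $\dim_H\Sigma_\lambda\in(0,1)$.

Choose $E_0+\varepsilon$ to be a point of $\Sigma$ that is not a gap end. Multiplication by $\sigma$ maps $\mathbb Z+\sigma^{-1}\mathbb Z$ onto itself, so (6) gives the statement on gap labels.

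The Hölder exponents of $H_n$ and its inverse tend to one, and $K$ is scale invariant. Therefore

$$\dim_H\big(\Sigma\cap[E_0,E_0+\delta]\big)\to\dim_HK\qquad(\delta\to0).$$

The same argument for the chain gives $\dim_HK=\dim_H\Sigma_\lambda<1$. For small $\varepsilon$, the spectrum in the window is thus a Cantor set of zero measure. ∎

---

## References

[1] D. Tanese, E. Gurevich, F. Baboux, T. Jacqmin, A. Lemaître, E. Galopin, I. Sagnes, A. Amo, J. Bloch and E. Akkermans, Phys. Rev. Lett. **112**, 146404 (2014), arXiv:1311.3453.

[2] M. Kohmoto, L. P. Kadanoff and C. Tang, Phys. Rev. Lett. **50**, 1870 (1983); S. Ostlund, R. Pandit, D. Rand, H. J. Schellnhuber and E. D. Siggia, *ibid.* **50**, 1873 (1983).

[3] A. Sütő, Commun. Math. Phys. **111**, 409 (1987); J. Stat. Phys. **56**, 525 (1989). For the escape criterion see also J. A. G. Roberts, Physica A **228**, 295 (1996).

[4] M. Kohmoto and Y. Oono, Phys. Lett. A **102**, 145 (1984); M. Kohmoto, B. Sutherland and C. Tang, Phys. Rev. B **35**, 1020 (1987). For phonons see J. M. Luck and D. Petritis, J. Stat. Phys. **42**, 289 (1986).

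[5] B. Derrida, C. Itzykson and J. M. Luck, Commun. Math. Phys. **94**, 115 (1984).

[6] M. Casdagli, Commun. Math. Phys. **107**, 295 (1986); D. Damanik and A. Gorodetski, Nonlinearity **22**, 123 (2009).

[7] S. Cantat, Duke Math. J. **149**, 411 (2009), arXiv:0711.1727.

[8] J. Bellissard, A. Bovier and J.-M. Ghez, Rev. Math. Phys. **4**, 1 (1992).

[9] D. Damanik, A. Gorodetski and W. Yessen, Invent. Math. **206**, 629 (2016), arXiv:1403.7823, Theorems 1.1 and 1.3.

[10] R. Band, S. Beckus and R. Loewy, arXiv:2402.16703.

[11] D. Damanik, J. Fillman and A. Gorodetski, Ann. Henri Poincaré **15**, 1123 (2014); D. Damanik, M. Embree, J. Fillman, A. Gorodetski and M. Mei, arXiv:2603.24462.

[12] G. Sofer, arXiv:2608.27725.

[13] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957); E. Bolthausen and I. Goldsheid, Commun. Math. Phys. **214**, 429 (2000).

[14] X. Li, Z. Wang, J. You and Q. Zhou, arXiv:2606.29154.

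[15] M. Lothaire, *Algebraic Combinatorics on Words* (Cambridge University Press, 2002), Chap. 2; for linear repetitivity see also [17].

[16] L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, Indiana Univ. Math. J. **30**, 621 (1981); D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).

[17] D. Damanik and D. Lenz, Discrete Comput. Geom. **26**, 411 (2001); D. Lenz, Ergodic Theory Dynam. Systems **22**, 245 (2002).

[18] C. Bonatti, X. Gómez-Mont and M. Viana, Ann. Inst. H. Poincaré Anal. Non Linéaire **20**, 579 (2003).

[19] Z. Benzaid and D. A. Lutz, Stud. Appl. Math. **77**, 195 (1987).

[20] R. Mañé, P. Sad and D. Sullivan, Ann. Sci. École Norm. Sup. **16**, 193 (1983); Z. Słodkowski, Proc. Amer. Math. Soc. **111**, 347 (1991).
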